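\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}[1]{\smallskip\noindent\textbf{#1} }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1} }
\newcommand{\eop}{\hfill$\blacksquare$\smallskip}

\begin{document}

\title{Learning to Decide under Model Misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker controls a Markov system with the help of a parametric family of structured models. As in the theory of Cerreia-Vioglio, Hansen, Maccheroni and Marinacci, she does not know which model to use and fears that all of them are wrong. We determine when data can remove the first doubt in the presence of the second, at what cost, and by which rule. For a broad class of statistical distances, one matrix locally separates two regimes. In the first, ambiguity costs a positive amount per period forever, even when the models are identified under every policy. In the second, it costs $\kappa\log T$ over $T$ periods, with an explicit $\kappa$, and one policy asymptotically dominates any other outside a vanishing set of models. For relative entropy, an optimal policy tempers Bayes' rule and tilts it toward optimistic models.
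\end{abstract}

\noindent\textbf{\textit{JEL codes---}} C44, C61, D81, D83

\bigskip

\textit{Provando e riprovando.}\footnote{``By proving and disproving.'' Dante, \emph{Paradiso}, III.}

\section{Introduction}

Policy makers rarely use a model only once. They act, observe the outcome, reconsider which of their models deserves weight, and act again. If one of the models is correct and the data identify it, ambiguity about models is temporary and Bayes' rule disposes of it. Matters are less clear when all models are approximations. A run of observations that favors one model may then be the symptom of a flaw in another, and a decision maker who takes such flaws seriously cannot read the evidence at face value.

Cerreia-Vioglio, Hansen, Maccheroni and Marinacci (2026), henceforth CHMM, axiomatize the static choices of such a decision maker. Their theory separates \emph{ambiguity} about a set of structured models from fear of their \emph{misspecification}. It does not say whether the former can be learned away while the latter persists, what learning costs, or how one should learn. This paper answers these three questions for smooth controlled Markov environments with finitely many states.

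\paragraph{Criterion}

At date $t$ the decision maker observes a state $s_t$ and takes an action $a_t$. The structured model $\theta$ says that the next state has distribution $q_\theta(s_t,a_t)$. An unstructured model $\sigma$ may assign it any history-dependent distribution $p_t$. Given a statistical distance $c$, a policy $\pi$ is evaluated through model $\theta$ by
\begin{equation}\label{eq:V}
V_T(\pi,\theta)=\inf_\sigma\E_{\pi,\sigma}\sum_{t=1}^T\big[u(s_t,a_t,s_{t+1})+c(p_t,q_\theta(s_t,a_t))\big].
\end{equation}
This is the model-by-model criterion of CHMM, in the recursive form of Maccheroni et al.\ (2006). One policy \emph{dominates} another if its evaluation is at least as high for every $\theta$. The \emph{price of ambiguity} is the shortfall from what could be secured if $\theta$ were the only structured model:
\begin{equation}\label{eq:r}
r_T(\pi,\theta)=\sup_{\pi'}V_T(\pi',\theta)-V_T(\pi,\theta).
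\end{equation}
The same $\sigma$ generates payoffs and data. Learning is therefore itself exposed to misspecification.

\paragraph{Two regimes}

The answer is easiest to state when $c$ is $\lambda$ times relative entropy. Let $F$ be the Fisher information of the \emph{worst-case} models attached to the structured ones, and let $W$ be the curvature of the loss from acting on a wrong parameter. If $\lambda F-W$ has a negative eigenvalue, every policy pays a price proportional to $T$ at some model. If $\lambda F-W$ is positive definite, and distant models create no further obstacle, the optimal price is
\begin{equation}\label{eq:ent}
\tfrac12\tr\big[W(F-W/\lambda)^{-1}\big]\log T+o(\log T).
\end{equation}
One policy attains it at all models at once, and no policy improves on it outside a vanishing set of models. Theorems \ref{thm:main} and \ref{thm:thr} prove this for general statistical distances, where the constant is half the sum of the positive eigenvalues of an explicit operator.

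\paragraph{Optimistic learning}

In the entropic case, (\ref{eq:ent}) is attained by updating weights on models according to
\begin{equation}\label{eq:opt}
\mu_{t+1}(d\theta)\ \propto\ \big[q_\theta(s_{t+1}|s_t,a_t)\,e^{v(\theta)/\lambda}\big]^{\eta\lambda}\mu_t(d\theta)
\end{equation}
and acting robustly with respect to their geometric average (Theorem \ref{thm:ent}). Here $v(\theta)$ is the long-run robust value of model $\theta$ and $\eta$ is a small constant. The tilt toward valuable models has a simple reason. Robust actions already allow for outcomes worse than a model predicts. An ordinary posterior reads these same outcomes as evidence for a worse model, and so counts pessimism twice.

\paragraph{Antecedents}

Hansen and Sargent (2005, 2007) formulate robust control with hidden states, and Hansen and Sargent (2022) combine misspecification with structured ambiguity. Lanzani (2025) characterizes the long-run behavior of an agent who updates by Bayes' rule and adjusts her fear to the data.\footnote{See also Epstein and Schneider (2007) on learning under ambiguity, and Berk (1966) and Esponda and Pouzo (2016) on learners who ignore misspecification.} Here the learning rule is derived from the criterion. Andrews et al.\ (2026) prove a local asymptotic minimax theorem for misspecification-averse estimation. They find, as does Adusumilli (2026), that with an unconstrained entropic penalty the usual efficient estimators remain optimal. That conclusion concerns a single decision, and it fails in our problem (Proposition \ref{pro:bayes}). In risk-sensitive reinforcement learning, as in Fei et al.\ (2020), the data come from the reference model.

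Without misspecification, sharp logarithmic laws go back to Lai and Robbins (1979), Rissanen (1984) and Clarke and Barron (1990). The form of our converse follows Rissanen (1984) and Merhav and Feder (1995). The threshold resembles the breakdown point of risk-sensitive filtering (Whittle, 1990). Kumar and Becker (1982) introduced value-biased likelihoods to induce exploration, Zhang (2022) studies a posterior version, and Gr\"unwald (2012), among others, advocates tempering under misspecification. The new results here are the threshold, the exact price for a general distance, and the rules that attain it.

\section{Preliminaries}

\subsection{Mathematics}

\paragraph{Basic notions}

The state space $S$ is finite, with at least two elements. Its probabilities form the simplex $\Delta$, with relative interior $\Delta^\circ$. We write $p\cdot f$ for the $p$-expectation of a possibly vector-valued $f$, and $\mathbf 1_x$ for the point mass at $x$. Norms on finite-dimensional spaces are Euclidean and denoted by $|\cdot|$. Symmetric matrices are ordered by $\preceq$. Smooth means infinitely differentiable, and derivatives in $p$ are taken along the simplex. For a probability $\mu$ on $\R^d$ with mean $\vartheta$, we set $\Var(\mu)=\int|\theta-\vartheta|^2d\mu$.

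\paragraph{Statistical distances}

We fix $c:\Delta\times\Delta^\circ\to[0,\infty)$, vanishing exactly when $p=q$, such that:
\begin{enumerate}
\item[(c.i)] $c$ is continuous, and smooth on $\Delta^\circ\times\Delta^\circ$;
\item[(c.ii)] its Hessian in $p$ is positive definite on $\Delta^\circ\times\Delta^\circ$;
\item[(c.iii)] $\nabla_pc(p,q)\cdot(p-p^\circ)\to+\infty$ as $p$ approaches the boundary of $\Delta$, locally uniformly in $q$, where $p^\circ$ is the uniform probability.
\end{enumerate}
These conditions hold for $c(p,q)=\lambda\sum_sq(s)\phi(p(s)/q(s))$ if $\lambda>0$ and $\phi$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $\phi(1)=0$, $\phi''>0$ and $\phi'(0+)=-\infty$. Relative entropy $R(p\|q)$ and the squared Hellinger distance are examples.

\subsection{Decision theory}

The action set $A$ and the parameter set $\Theta\subseteq\R^d$ are compact convex subsets of Euclidean spaces, with non-empty interiors. The utility $u(s,a,s')\in\R$ and the structured models $q_\theta(s,a)\in\Delta^\circ$ are smooth in $(\theta,a)$ on a neighborhood of $\Theta\times A$.

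The initial state is given. A \emph{policy} chooses $a_t$, possibly at random, as a measurable function of $(s_1,a_1,\dots,s_t)$. An \emph{unstructured model} assigns to each $(s_1,a_1,\dots,s_t,a_t)$, measurably, a distribution $p_t\in\Delta$ for $s_{t+1}$. Thus the effects of actions may also be misspecified. Policies are evaluated by (\ref{eq:V}) and (\ref{eq:r}). When $c=\lambda R$, the chain rule shows that the total penalty is $\lambda$ times the relative entropy between the laws of the whole path.

\section{Models and policies}

\subsection{Models}

Let $\mu$ be a probability on $\Theta$. Its \emph{pooled problem} measures misspecification by the $\mu$-average of the distances from the structured models. The corresponding Bellman equation is $v(\mu)+h_\mu(s)=\max_{a\in A}U_\mu(s,a)$, where
\begin{equation}\label{eq:bell}
U_\mu(s,a)=\min_{p\in\Delta}\Big\{p\cdot\big(u(s,a,\cdot)+h_\mu\big)+\int c(p,q_\theta(s,a))\,d\mu(\theta)\Big\}.
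\end{equation}
By Lemma \ref{lem:pool}, it has a unique solution with $\sum_sh_\mu(s)=0$. We denote by $p_\mu(s,a)$ the minimizer in (\ref{eq:bell}), by $a_\mu(s)$ a maximizing action, and by $P_\mu$ the stochastic matrix with rows $P_\mu(s)=p_\mu(s,a_\mu(s))$.

When $\mu=\mathbf 1_\theta$ we write $\theta$ in place of $\mu$. So $v(\theta)$ is the long-run robust value of model $\theta$, $a_\theta$ is its robust plan, and $P_\theta$ is its worst case. Let $m_\theta$ be the stationary distribution of $P_\theta$, and put $\nu_\theta(s,s')=m_\theta(s)P_\theta(s'|s)$. We maintain the following assumption.

\begin{enumerate}
\item[A.1] \emph{Regularity}: for all $\theta\in\Theta$ and $s\in S$, the function $U_\theta(s,\cdot)$ has a unique maximizer, which is interior to $A$ and at which the Hessian is negative definite.
\end{enumerate}

\noindent Under A.1, all the objects indexed by $\theta$ are smooth in $\theta$.

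\subsection{Policies}

A general distance comes with no likelihood function. We replace the likelihood by the tangent of the distance at the current worst case. Given $\eta\in(0,1]$, the \emph{weighting rule} starts from the uniform probability $\mu_1$ on $\Theta$ and plays $a_t=a_{\mu_t}(s_t)$. With $\bar p_t=P_{\mu_t}(s_t)$, it computes the misfit
\[
\chi_t(\theta)=c(\bar p_t,q_\theta(s_t,a_t))+\nabla_pc(\bar p_t,q_\theta(s_t,a_t))\cdot(\mathbf 1_{s_{t+1}}-\bar p_t)
\]
and updates by
\begin{equation}\label{eq:rule}
\mu_{t+1}(d\theta)\ \propto\ e^{\eta[v(\theta)-\chi_t(\theta)]}\mu_t(d\theta).
\end{equation}
This rule settles the first-order question.\footnote{The next result is preparatory. It adapts the approachability theory of Blackwell (1956), Shimkin and Shwartz (1993) and Aumann and Maschler (1995), using exponential weights as in Freund and Schapire (1997).}

\begin{proposition}\label{pro:first}
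For each smooth $\bar v:\Theta\to\R$,
\[
\inf_\pi\max_\theta\{T\bar v(\theta)-V_T(\pi,\theta)\}=T\max_\mu\Big\{\int\bar v\,d\mu-v(\mu)\Big\}+O(\sqrt{T\log T}).
\]
\end{proposition}

With $\bar v=0$, the cautious criterion $\min_\theta V_T(\pi,\theta)$ of CHMM has long-run value $\min_\mu v(\mu)$. With $\bar v=v$, the price of ambiguity can be made uniformly sublinear if and only if
\[
g(\mu)=\int v(\theta)\,d\mu(\theta)-v(\mu)
\]
is never positive.

\begin{definition}
The set $\Theta$ is \emph{learnable} if $g(\mu)\le0$ for all probabilities $\mu$ on $\Theta$. It is \emph{strictly learnable} if, for some $\gamma>0$, $g(\mu)\le-\gamma\Var(\mu)$ for all such $\mu$.
\end{definition}

Here are two broad sufficient conditions. Theorem \ref{thm:thr} gives a third.

\begin{proposition}\label{pro:suff}
\begin{enumerate}
\item[(i)] Suppose that $q_\theta$ does not depend on $(s,a)$, and that $u$ is concave in $a$ and does not depend on $s$. Then $\Theta$ is learnable. It is strictly learnable if $\theta\mapsto P_\theta$ has a Lipschitz inverse.
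\item[(ii)] Let $c=\lambda R$. Suppose that A.1 holds for $\lambda=\infty$, that is, when $p$ is restricted to equal $q_\theta(s,a)$. Suppose also that, for some $\gamma_0>0$, all $\theta,\theta'$ and all plans $a:S\to A$,
\[
\sum_s|q_\theta(s,a(s))-q_{\theta'}(s,a(s))|\ge\gamma_0|\theta-\theta'|.
\]
Then, for all large $\lambda$, A.1 holds and $\Theta$ is strictly learnable.
\end{enumerate}
\end{proposition}

\section{The price of ambiguity}

Fix $\theta$. Let $\mathcal H$ be the space of \emph{scores}, that is, of functions $x:S\times S\to\R$ with $P_\theta(s)\cdot x(s,\cdot)=0$ for all $s$. Give it the inner product of $L^2(\nu_\theta)$. We identify a $d$-vector $X$ of scores with the linear map $e\mapsto X\cdot e$ from $\R^d$ to $\mathcal H$, whose adjoint is $X^*$. Three objects describe the problem near $\theta$.

\begin{enumerate}
\item The \emph{stakes}. Let $B_s$ be the Jacobian of $\theta\mapsto a_\theta(s)$ and $-H_s$ the Hessian in A.1. Put $W_s=B_s^\top H_sB_s$ and $W=\sum_sm_\theta(s)W_s$.
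\item The \emph{signal}. Put $D(s,s')=\nabla_\theta\log p_\theta(s'|s,a)$, where the action is held fixed at $a=a_\theta(s)$. The Fisher information of the worst cases is $F=D^*D$.
\item The \emph{cost of distortions}. Let $M$ be the positive definite operator on $\mathcal H$ with
\[
\langle x,Mx\rangle=\sum_sm_\theta(s)\,\frac{d^2}{dz^2}\,c\big((1+zx(s,\cdot))P_\theta(s),\,q_\theta(s,a_\theta(s))\big)\Big|_{z=0}.
\]
\end{enumerate}

\noindent Define
\[
J(\theta)=D^*MD-W.
\]
When $J\succ0$, let $N=MDJ^{-1}D^*M-M$ and
\begin{equation}\label{eq:kappa}
\kappa(\theta)=\tfrac12\times\text{the sum of the positive eigenvalues of }N.
\end{equation}
Our main result says that $\kappa$ is the price of ambiguity.

\begin{theorem}\label{thm:main}
Let $\Theta$ be strictly learnable. Then $J\succ0$ on $\Theta$ and:
\begin{enumerate}
\item[(i)] there are policies $\pi_T^*$ such that, uniformly in $\theta\in\Theta$,
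\[
r_T(\pi_T^*,\theta)\le(\kappa(\theta)+o(1))\log T;
\]
\item[(ii)] for each $\varepsilon>0$, with $\mathrm{Leb}$ denoting Lebesgue measure,
\[
\lim_{T\to\infty}\ \sup_\pi\ \mathrm{Leb}\big\{\theta\in\Theta:r_T(\pi,\theta)\le(\kappa(\theta)-\varepsilon)\log T\big\}=0.
\]
\end{enumerate}
\end{theorem}

The core of $\pi_T^*$ is explicit. Let $\Pi$ be the spectral projection of $N$ for its nonnegative eigenvalues, and put $\Psi_\theta=\Pi MDJ^{-1}$. After a short initial use of the weighting rule, the policy runs the recursion
\begin{equation}\label{eq:rec}
a_t=a_{\hat\theta_t}(s_t),\qquad\hat\theta_{t+1}=\hat\theta_t+\frac1t\,\Psi_{\hat\theta_t}(s_t,s_{t+1}).
\end{equation}
It returns to the weighting rule if a specification test fails.

The next result shows that the matrix $J$ decides whether nearby models are learnable.

\begin{theorem}\label{thm:thr}
Let $\theta_0$ be interior to $\Theta$.
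\begin{enumerate}
\item[(i)] If $J(\theta_0)\succ0$, every small enough closed ball around $\theta_0$ is strictly learnable, so that Theorem \ref{thm:main} applies to it.
\item[(ii)] If $J(\theta_0)$ has a negative eigenvalue, every neighborhood of $\theta_0$ contains a $\theta_1$ with
\[
\liminf_{T\to\infty}\frac1T\inf_\pi\max\{r_T(\pi,\theta_0),r_T(\pi,\theta_1)\}>0.
\]
\end{enumerate}
\end{theorem}

\paragraph{Specifications}

For $c=\lambda R$ we have $M=\lambda\,\Id$ and $J=\lambda F-W$. The operator $N$ equals $-\lambda\,\Id$ on the orthogonal complement of the range of $D$, while $ND=\lambda DJ^{-1}W$. Hence $\kappa=\frac\lambda2\tr(J^{-1}W)$, which is the constant in (\ref{eq:ent}), and $\Psi=\lambda DJ^{-1}$.

For a $\phi$-divergence, $\langle x,Mx\rangle=\lambda\,\nu_\theta\cdot\big(z\phi''(z)x^2\big)$, where $z$ is the ratio of the worst-case to the structured transition probability. For any distance, when $d=1$ and $J,W>0$, the equation $N\Psi=2\kappa\Psi$ reduces to
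\[
\big\langle D,\big(M^{-1}+(2\kappa)^{-1}\Id\big)^{-1}D\big\rangle=W,\qquad\Psi\ \propto\ (\Id+2\kappa M^{-1})^{-1}D.
\]
The optimal rule thus discounts the components of the signal that are cheap to distort.\footnote{A similar shrinkage appears in the static analyses of Armstrong and Koles\'ar (2021) and Bonhomme and Weidner (2022). Here its strength is set by the price of ambiguity itself.}

\subsection{Interpretation of the threshold}

Suppose the data follow the worst case of $\theta$. A decision maker who does well at $\theta$ must then play close to $a_\theta$ most of the time. The same data can be regarded as a misspecification of $\theta+e$. This reading carries an extra penalty of about $\frac12e^\top D^*MDe$ per period, and under it her plan loses about $\frac12e^\top We$ per period. When the loss exceeds the penalty, she can never dismiss the second reading, because both grow with the length of the sample.

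Identification does not prevent this. Let $S=\{0,1\}$, $A=[0,1]$, $u=s'-a^2/2$ and $c=\lambda R$. An agent with ability $\theta$ and effort $a$ succeeds with probability $\mathsf L(\theta+a)$, where $\mathsf L$ is the logistic function. Then
\[
U_\theta(s,a)=f(\theta+a)-a^2/2,\qquad f(x)=\int_0^1\mathsf L(x-z/\lambda)\,dz.
\]
Since $0<f'<1$ and $|f''|<1$, A.1 holds. At $x=\theta+a_\theta$,
\[
F=\mathsf L'(x-1/\lambda),\qquad W=\frac{f''(x)^2}{1-f''(x)},\qquad f''(x)=\lambda\big[\mathsf L'(x)-\mathsf L'(x-1/\lambda)\big].
\]
For large $\lambda$, Proposition \ref{pro:suff} applies and the price of ambiguity is at most logarithmic. As $\lambda\to0$, $W$ is of order $\lambda^2$ while $F$ is exponentially small. So the price is linear for small $\lambda$, although ability is identified at every effort level.

\subsection{Interpretation of the optimal policy}

The dominance relation of CHMM is incomplete, and they complete it with either caution or a prior. Theorem \ref{thm:main} shows that it has an asymptotically greatest element. For any policies $\pi_T$ and any $\varepsilon>0$,
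\[
V_T(\pi_T^*,\theta)\ge V_T(\pi_T,\theta)-\varepsilon\log T
\]
outside a set of models whose measure tends to zero. Since $r_T\ge0$, it follows that for every prior $\mu$ with a density,
\[
\sup_\pi\int V_T(\pi,\theta)\,d\mu=T\int v\,d\mu-\log T\int\kappa\,d\mu+o(\log T).
\]
The same policies $\pi_T^*$ attain this expansion for all such priors.

The guarantee does not require any model to be correct. For every $\theta$ and every law of motion $\sigma$, stationary or not,
\[
\E_{\pi_T^*,\sigma}\sum_{t=1}^Tu(s_t,a_t,s_{t+1})\ge Tv(\theta)-\E_{\pi_T^*,\sigma}\sum_{t=1}^Tc(p_t,q_\theta(s_t,a_t))-(\kappa(\theta)+o(1))\log T.
\]

\section{A Bayesian approach}

Let $c=\lambda R$. Then $\chi_t(\theta)=\lambda\log[\bar p_t(s_{t+1})/q_\theta(s_{t+1}|s_t,a_t)]$, so (\ref{eq:rule}) becomes the optimistic rule (\ref{eq:opt}). The pooled problem is the multiplier problem for the unnormalized geometric average $\exp\int\log q_\theta\,d\mu$. In this case the weighting rule is optimal by itself, with no test and no knowledge of the horizon.

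\begin{theorem}\label{thm:ent}
Let $c=\lambda R$ and let $\Theta$ be strictly learnable. For each small enough $\eta>0$, the weighting rule $\pi^\eta$ satisfies, at every interior $\theta$,
\[
\limsup_{T\to\infty}\frac{r_T(\pi^\eta,\theta)}{\log T}\le\tfrac12\tr\big[W(F-W/\lambda)^{-1}\big]=\kappa(\theta).
\]
\end{theorem}

Ordinary posteriors cannot serve as the weights. When the data follow the worst case of $\theta$, the average log-likelihood of model $\theta'$ tends to
\[
\mathcal K(\theta')=\sum_{s,s'}\nu_\theta(s,s')\log q_{\theta'}(s'|s,a_\theta(s)).
\]

\begin{proposition}\label{pro:bayes}
Under the hypotheses of Theorem \ref{thm:ent}, let $\theta$ be interior and let $\theta^\dagger$ maximize $\mathcal K$ on $\Theta$.
\begin{enumerate}
\item[(i)] The unique maximizer of $\mathcal K+v/\lambda$ is $\theta$. If $\nabla v(\theta)\ne0$, then $v(\theta^\dagger)<v(\theta)$.
\item[(ii)] Let $\pi$ play $a_t=a_{\mu_t^B}(s_t)$, where $\mu_t^B$ is the posterior from a full-support prior or the point mass at a maximum likelihood estimate. If $\theta^\dagger$ is unique and $a_{\theta^\dagger}\ne a_\theta$, then $\liminf_Tr_T(\pi,\theta)/T>0$.
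\end{enumerate}
\end{proposition}

In the effort example, $\theta^\dagger=\theta-1/\lambda$ whenever this point lies in $\Theta$. The factor $e^{v(\theta)/\lambda}$ in (\ref{eq:opt}) removes exactly this drift toward pessimism.

\section{Conclusion}

Ambiguity and misspecification are separate in the axioms of CHMM, but they interact once data arrive. Fear of misspecification determines whether ambiguity can be learned away. When it can, the criterion fixes both its price and a rule that attains it.

Our analysis requires finitely many states, positive transition probabilities and smooth interior plans. Condition (c.iii) excludes the Gini index. For sets that are learnable but not strictly so, we prove only the bound of Proposition \ref{pro:first}. In another direction the proofs give more: those of Theorems \ref{thm:main} and \ref{thm:thr} use $c(p,q_\theta(s,a))$ only as a function of $(p,\theta,s,a)$. So $\theta$ may also index the distance itself, for instance through $\lambda$.

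\appendix

\section{Proofs and related analysis}

We first study pooled problems and the weighting rule. We then solve a local quadratic problem and use its solution for both halves of Theorem \ref{thm:main}.

The letter $C$ denotes a positive constant that may change from line to line. It depends only on the primitives and, from Lemma \ref{lem:slack} on, on $\eta$. Subscripts indicate further dependence, and the same convention applies to $O(\cdot)$. Constants never depend on $T\ge2$, $\pi$, $\sigma$ or the initial state. We write $\E_t$ for expectation given $(s_1,a_1,\dots,s_t,a_t)$. Unless limits are shown, sums over dates run from $1$ to $T$.

\subsection{Pools and the threshold}

Put $\|\mu-\mu'\|_*=\sup\{\int f\,d(\mu-\mu'):\|f\|_{C^2(\Theta)}\le1\}$. If $\mu$ has mean $\vartheta$, Taylor's formula gives $\|\mu-\mathbf 1_\vartheta\|_*\le C\Var(\mu)$.

\begin{lemma}\label{lem:pool}
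The pooled Bellman equation has a unique normalized solution. All $p_\mu(s,a)$ lie in one compact convex set $\Delta_0\subseteq\Delta^\circ$. Moreover, $v(\mu)$, $h_\mu$, $p_\mu(s,a)$ and $\nabla_aU_\mu(s,a)$ are bounded and Lipschitz in $\mu$ for $\|\cdot\|_*$, uniformly in $(s,a)$.
\end{lemma}

\pf{Proof} Let $\mathsf T_\mu h$ be the right side of the Bellman equation with $h$ in place of $h_\mu$, and let $\mathrm{sp}(h)=\max h-\min h$. The distances $c(p,q_\theta(s,a))$ are bounded. Taking for $p$ a point mass at a minimizer of $h$ shows that $\min h-C\le\mathsf T_\mu h\le\min h+C$. So the range of $\mathsf T_\mu$ lies in a fixed set $\{\mathrm{sp}(h)\le C_0\}$.

For $h$ in this set and $p$ near the boundary, (c.iii) implies that the objective strictly decreases as $p$ moves toward $p^\circ$. The minimizers, unique by (c.ii), therefore lie in a set $\Delta_0=\{p:\min_sp(s)\ge\varepsilon_0\}$ with $\varepsilon_0>0$. Given two such functions and a state $s$, there are thus $p,p'\in\Delta_0$ with
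\[
p'\cdot(h-h')\le(\mathsf T_\mu h-\mathsf T_\mu h')(s)\le p\cdot(h-h').
\]
Hence $\mathsf T_\mu$ contracts $\mathrm{sp}$ by the factor $1-\varepsilon_0$, which gives existence and uniqueness.

Since $|\mathsf T_\mu h-\mathsf T_{\mu'}h|\le C\|\mu-\mu'\|_*$ on this set, $h_\mu$ and $v(\mu)$ are Lipschitz. On $\Delta_0$ the objective in (\ref{eq:bell}) is strongly convex, with a gradient that is Lipschitz in $\mu$. So $p_\mu(s,a)$ is Lipschitz, and by the envelope theorem so is $\nabla_aU_\mu$.\eop

By A.1, $\mathsf T_{\theta'}h$ is smooth in $(\theta',h)$ near $(\theta,h_\theta)$, where its derivative in $h$ is $P_\theta$. The map $(v,h)\mapsto v+h-P_\theta h$ is invertible on normalized $h$. The implicit function theorem then shows that $v$, $h_\theta$ and $a_\theta$ are smooth, and that A.1 holds, on a neighborhood of $\Theta$.

Define the loss from an action and the excess penalty of a distribution by
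\begin{align*}
\ell_\theta(s,a)&=v(\theta)+h_\theta(s)-U_\theta(s,a),\\
b_\theta(s,a,p)&=p\cdot(u(s,a,\cdot)+h_\theta)+c(p,q_\theta(s,a))-U_\theta(s,a),
\end{align*}
and put $G_\theta=\ell_\theta-b_\theta$. By (c.ii) and compactness, for $\bar p\in\Delta_0$, $p\in\Delta$ and $q=q_\theta(s,a)$,
\begin{equation}\label{eq:sc}
c(p,q)\ge c(\bar p,q)+\nabla_pc(\bar p,q)\cdot(p-\bar p)+|p-\bar p|^2/C.
\end{equation}
Together with A.1, this gives
\begin{equation}\label{eq:quad}
|a-a_\theta(s)|^2/C\le\ell_\theta(s,a)\le C|a-a_\theta(s)|^2,\qquad b_\theta(s,a,p)\ge|p-p_\theta(s,a)|^2/C.
\end{equation}
If $\mu$ has mean $\vartheta$, then $U_\mu-U_\vartheta$ has Lipschitz constant $C\Var(\mu)$ in $a$. So $\ell_\vartheta(s,a_\mu(s))\le C\Var(\mu)|a_\mu(s)-a_\vartheta(s)|$, and hence
\begin{equation}\label{eq:mean}
|a_\mu-a_\vartheta|+|P_\mu-P_\vartheta|\le C\Var(\mu).
\end{equation}

When $\theta$ is fixed, we write $\ell_t$, $b_t$, $G_t$ for the values at $(s_t,a_t,p_t)$, and
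\[
u_t=u(s_t,a_t,s_{t+1}),\qquad\omega_t=|a_t-a_\theta(s_t)|,\qquad\xi_t=\omega_t+|p_t-P_\theta(s_t)|.
\]
The terms in $h_\theta$ telescope, so
\begin{equation}\label{eq:tel}
\E\sum G_t=\E\sum\big[v(\theta)-u_t-c(p_t,q_\theta(s_t,a_t))\big]+O(1).
\end{equation}
The plan $a_\theta$ ensures $G_t\le0$, and the unstructured model $p_t=p_\theta(s_t,a_t)$ ensures $G_t\ge0$. Thus $\sup_\pi V_T(\pi,\theta)=Tv(\theta)+O(1)$ and
\begin{equation}\label{eq:rG}
r_T(\pi,\theta)=\sup_\sigma\E_{\pi,\sigma}\sum G_t+O(1).
\end{equation}

The next lemma is the Poisson equation device of stochastic approximation (see Benveniste et al., 1990).

\begin{lemma}\label{lem:avg}
Let the stochastic matrices $P_t$, with rows in $\Delta_0$, and the functions $f_t:S\times S\to\R$ be determined by the history up to $s_t$. Let $\bar f_t$ be the stationary mean of $f_t$ under $P_t$. There are $\beta_t$ with $\E_t\beta_t=0$ and $|\beta_t|\le C|f_t|$ such that, for all $n<\tau$,
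\begin{multline*}
\Big|\sum_{t=n}^{\tau-1}\big[f_t(s_t,s_{t+1})-\bar f_t-\beta_t\big]\Big|\\
\le C|f_n|+C\sum_{t=n}^{\tau-1}\Big[|f_{t+1}-f_t|+|f_t|\big(|P_{t+1}-P_t|+|p_t-P_t(s_t)|\big)\Big].
\end{multline*}
\end{lemma}

\pf{Proof} The Poisson equation $P_t(s)\cdot(f_t(s,\cdot)+w_t)=\bar f_t+w_t(s)$ has a unique solution with $\sum_sw_t(s)=0$. It is linear in $f_t$ and smooth in $P_t$. Put $\varphi_t=f_t(s_t,\cdot)+w_t$ and $\beta_t=\varphi_t(s_{t+1})-p_t\cdot\varphi_t$. The summand on the left equals $(p_t-P_t(s_t))\cdot\varphi_t+w_t(s_t)-w_t(s_{t+1})$. Now sum by parts.\eop

Put
\[
\Gamma(\theta'|\theta)=\sum_sm_\theta(s)\,G_{\theta'}(s,a_\theta(s),P_\theta(s)).
\]
Expanding $\ell_{\theta'}$ and $b_{\theta'}$ around their zeros gives
\begin{equation}\label{eq:Gam}
\Gamma(\theta+e|\theta)=-\tfrac12e^\top J(\theta)e+O(|e|^3).
\end{equation}

\begin{lemma}\label{lem:g}
For $0<\alpha\le1/2$, and for $\mu$ with mean $\vartheta$,
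\[
g\big((1-\alpha)\mathbf 1_\theta+\alpha\mathbf 1_{\theta'}\big)\ge\alpha\Gamma(\theta'|\theta)-C\alpha^2,\qquad g(\mu)\le\int\Gamma(\cdot|\vartheta)\,d\mu+C\Var(\mu)^2.
\]
\end{lemma}

\pf{Proof} Let $G_\mu=\int G_\theta\,d\mu$. For $w:S\to\R$ and $\bar g\in\R$,
\begin{equation}\label{eq:comp}
\min_a\max_p\{G_\mu(s,a,p)+p\cdot w\}\le\bar g+w(s)\quad\forall s\quad\Longrightarrow\quad g(\mu)\le\bar g.
\end{equation}
Indeed, with $h=\int h_\theta\,d\mu-w$, the premise reads $\mathsf T_\mu h\ge\int v\,d\mu-\bar g+h$. At a state that maximizes $h-h_\mu$, we also have $\mathsf T_\mu h\le v(\mu)+h$. The implication with both inequalities reversed is proved in the same way.

For the first claim, let $w$ solve the Poisson equation of $s\mapsto G_{\theta'}(s,a_\theta(s),P_\theta(s))$ under $P_\theta$. Given $a$, take $p=p_\theta(s,a)$ and put $z=|a-a_\theta(s)|$. For the two-point $\mu$ of the statement,
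\[
G_\mu(s,a,p)+\alpha\,p\cdot w\ge z^2/C+\alpha[\Gamma(\theta'|\theta)+w(s)-Cz]\ge\alpha\Gamma(\theta'|\theta)-C\alpha^2+\alpha w(s).
\]

For the second claim, let $f(s)=G_\mu(s,a_\vartheta(s),P_\vartheta(s))$. Both $f(s)$ and $\nabla_pG_\mu$ at this point are $O(\Var(\mu))$, because they vanish when $\mu=\mathbf 1_\vartheta$. The Poisson solution $w$ of $f$ under $P_\vartheta$ is therefore $O(\Var(\mu))$ too. By (\ref{eq:sc}),
\[
\max_p\{G_\mu(s,a_\vartheta(s),p)+p\cdot w\}\le f(s)+P_\vartheta(s)\cdot w+C\Var(\mu)^2.
\]
Since $f+P_\vartheta w=\int\Gamma(\cdot|\vartheta)\,d\mu+w$, (\ref{eq:comp}) applies.\eop

Letting $\alpha\to0$ shows that strict learnability implies
\begin{equation}\label{eq:Gneg}
\Gamma(\theta'|\theta)\le-\gamma|\theta'-\theta|^2\qquad\forall\theta,\theta'\in\Theta.
\end{equation}
By (\ref{eq:Gam}), it then implies $J\succeq2\gamma\,\Id$ in the interior of $\Theta$, and so on all of $\Theta$.

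\pf{Proof of Theorem \ref{thm:thr}} (i) Choose $\gamma>0$ with $J\succeq4\gamma\,\Id$ near $\theta_0$. For $\mu$ supported in a small ball of radius $z$, Lemma \ref{lem:g} and (\ref{eq:Gam}) give $g(\mu)\le-(2\gamma-Cz)\Var(\mu)$.

(ii) For any $\mu$, the unstructured model $p_t=p_\mu(s_t,a_t)$ and the Bellman equation give
\begin{equation}\label{eq:pool}
\int V_T(\pi,\theta)\,d\mu\le Tv(\mu)+C\qquad\forall\pi.
\end{equation}
So $\int r_T(\pi,\theta)\,d\mu\ge Tg(\mu)-C$. By (\ref{eq:Gam}), there are points $\theta_1$ arbitrarily near $\theta_0$ with $\Gamma(\theta_1|\theta_0)>0$. By Lemma \ref{lem:g}, $g(\mu)>0$ for some $\mu$ on $\{\theta_0,\theta_1\}$.\eop

\subsection{The weighting rule}

Run the weighting rule with a smooth $\bar v$ in place of $v$ in (\ref{eq:rule}), and put $y_t(\theta)=\bar v(\theta)-u_t-\chi_t(\theta)$. By (\ref{eq:sc}),
\begin{equation}\label{eq:tan}
\E_t\big[\bar v(\theta)-u_t-c(p_t,q_\theta(s_t,a_t))\big]\le\E_ty_t(\theta)-|p_t-\bar p_t|^2/C.
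\end{equation}

\begin{lemma}\label{lem:path}
Along every path and for every $\theta\in\Theta$,
\[
\sum y_t(\theta)\le\sum\Big[\int\bar v\,d\mu_t-v(\mu_t)+C\eta\Var(\mu_t)\Big]+\frac d\eta\log T+C.
\]
Moreover, $\|\mu_{t+1}-\mu_t\|_*\le C\eta\Var(\mu_t)$. Here $C$ may depend on $\bar v$ but not on $\eta$.
\end{lemma}

\pf{Proof} The functions $y_t$ are uniformly bounded and Lipschitz. The second claim follows because $\int f\,d(\mu_{t+1}-\mu_t)=\mathrm{Cov}_{\mu_t}(f,e^{\eta y_t})/\int e^{\eta y_t}d\mu_t$.

By the first-order condition for $\bar p_t$, the sum $u_t+h_{\mu_t}(s_{t+1})+\int\chi_t\,d\mu_t$ does not depend on $s_{t+1}$. It therefore equals its $\bar p_t$-mean, which is $v(\mu_t)+h_{\mu_t}(s_t)$. Hence
\[
\frac1\eta\log\int e^{\eta y_t}d\mu_t\le\int\bar v\,d\mu_t-v(\mu_t)+h_{\mu_t}(s_{t+1})-h_{\mu_t}(s_t)+C\eta\Var(\mu_t).
\]
By Lemma \ref{lem:pool} and the second claim, the terms in $h$ sum to at most $C+C\eta\sum\Var(\mu_t)$. The left sides sum to $\eta^{-1}\log\int e^{\eta\sum y_t}d\mu_1$. Restrict this integral to the set $\theta+(\Theta-\theta)/T$. That set has $\mu_1$-measure $T^{-d}$, and on it $\sum y_t\ge\sum y_t(\theta)-C$.\eop

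\pf{Proof of Proposition \ref{pro:first}} The lower bound follows from (\ref{eq:pool}). The upper bound follows from (\ref{eq:tan}) and Lemma \ref{lem:path} with $\eta=\sqrt{\log T/T}$.\eop

For the rest of this appendix, $\Theta$ is strictly learnable, $\bar v=v$, and $\eta$ is so small that $C\eta\le\gamma/2$ in Lemma \ref{lem:path}. Let $\vartheta_t$ be the mean of $\mu_t$. The next bound has a crude constant, but it also controls the cost of misleading the decision maker.

\begin{lemma}\label{lem:slack}
There is $\gamma_1>0$ such that, under the weighting rule, for all $\theta$ and $\sigma$,
\[
\E\sum\big[G_t+\gamma_1(|\vartheta_t-\theta|^2+\xi_t^2)\big]\le C\log T.
\]
\end{lemma}

\pf{Proof} Put $X_1=\E\sum[\Var(\mu_t)+|p_t-\bar p_t|^2]$ and $X_2=\E\sum|\vartheta_t-\theta|^2$. By (\ref{eq:tel}), (\ref{eq:tan}) and Lemma \ref{lem:path},
\begin{equation}\label{eq:s1}
\E\sum G_t\le C\log T-X_1/C.
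\end{equation}
Next let $f_t(s)=G_\theta(s,a_{\vartheta_t}(s),P_{\vartheta_t}(s))$, so that $|f_t|\le C|\vartheta_t-\theta|$. The function $G_\theta$ is concave in $p$, and its gradient at $(s_t,a_t,\bar p_t)$ is $O(|\vartheta_t-\theta|+\Var(\mu_t))$. By (\ref{eq:mean}),
\[
G_t\le f_t(s_t)+C\Var(\mu_t)+C|\vartheta_t-\theta|\,|p_t-\bar p_t|.
\]
Apply Lemma \ref{lem:avg} with $P_t=P_{\vartheta_t}$. We have $|\vartheta_{t+1}-\vartheta_t|\le C\Var(\mu_t)$ and, by (\ref{eq:Gneg}), $\bar f_t\le-\gamma|\vartheta_t-\theta|^2$. So
\begin{equation}\label{eq:s2}
\E\sum G_t\le C-\gamma X_2+CX_1+C\sqrt{X_1X_2}\le C-\tfrac\gamma2X_2+CX_1.
\end{equation}
Averaging (\ref{eq:s1}) and (\ref{eq:s2}), with a small weight on the latter, gives $\E\sum G_t\le C\log T-(X_1+X_2)/C$. Finally, $\E\sum\xi_t^2\le C(X_1+X_2)$ by (\ref{eq:mean}).\eop

\subsection{The local problem}

The next lemma constructs a saddle point. The decision maker will learn through $\Psi$, while the least favorable unstructured model will release information through $K$.

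\begin{lemma}\label{lem:alg}
The map $\Psi$ is injective, and $\Psi$ and $\kappa$ are continuous in $\theta$. Put $K=\Psi(\Psi^*\Psi)^{-1}$ and $Y=K^*NK$. Then $0\preceq Y\prec J$ and
\begin{equation}\label{eq:Y}
Y=W-(K-D)^*M(K-D),\qquad\tr(Y\Psi^*\Psi)=\tr\big(Y(K^*K)^{-1}\big)=2\kappa.
\end{equation}
Moreover, $Y_\varepsilon=Y+\varepsilon\,\Id$ satisfies
\begin{equation}\label{eq:ric}
Y_\varepsilon+W-Y_\varepsilon\Psi^*D-D^*\Psi Y_\varepsilon+Y_\varepsilon\Psi^*M^{-1}\Psi Y_\varepsilon=-\varepsilon\,\Id+\varepsilon^2\Psi^*M^{-1}\Psi.
\end{equation}
\end{lemma}

\pf{Proof} As $D^*MD=J+W\succ0$, the map $D$ is injective. The form $N$ is nonnegative on its range, because $D^*ND=W+WJ^{-1}W$. It is negative definite on $\ker D^*M$, which has codimension $d$. So $N$ has exactly $d$ nonnegative eigenvalues, counted with multiplicity. They are separated from the others, which gives continuity. Also, $D^*M$ is injective on the range of $\Pi$. Hence $\Psi$ has rank $d$ and $\Psi K^*=\Pi$.

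From $\Psi^*K=\Id$ and $\Pi K=K$ we get $D^*MK=J$. Therefore
\[
\Psi Y=NK=M(D-K),\qquad D^*M(D-K)=W,\qquad Y=J-K^*MK.
\]
These identities give $Y\prec J$ and the first part of (\ref{eq:Y}). Since $\Pi K=K$, we have $Y\succeq0$. Further, $\tr(Y\Psi^*\Psi)=\tr(\Pi N\Pi)=2\kappa$ and $\Psi^*\Psi=(K^*K)^{-1}$.

On the left of (\ref{eq:ric}), the term free of $\varepsilon$ is $Y+W-2W+(W-Y)=0$. The coefficient of $\varepsilon$ is $\Id-\Psi^*K-K^*\Psi=-\Id$.\eop

The space $\mathcal H$ is an orthogonal sum over the current state $s$, and $M$ acts on each summand separately. So matrices such as $\Psi^*D$ or $K^*MK$ are $m_\theta$-averages of their versions conditional on $s$. We mark these versions with a subscript $s$.

Fix $\varepsilon>0$ so small that, throughout $\Theta$, the right side of (\ref{eq:ric}) is $\preceq-\frac\varepsilon2\Id$ and $Y+2\varepsilon\,\Id\preceq J$.

\begin{lemma}\label{lem:ver}
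There is $\delta=\delta(\varepsilon)>0$ with the following property. Fix $\theta$, $\pi$, $\sigma$, a date $n\ge2$ and a stopping time $\tau\in[n,T+1]$. Let $\Xi_s$ be matrices of norm at most $C$ with $m_\theta$-mean $\Psi^*D$. Let $e_t\in\R^d$ and $\psi_t:S\to\R^d$ be determined by the history up to $s_t$. Suppose that, for $n\le t<\tau$, we have $e_{t+1}=e_t-\psi_t(s_{t+1})/t$ and:
\begin{enumerate}
\item[(a)] $|e_t|+|\psi_t-\Psi(s_t,\cdot)|\le\delta$;
\item[(b)] $|a_t-a_\theta(s_t)+B_{s_t}e_t|+|p_\theta(s_t,a_t)\cdot\psi_t-\Xi_{s_t}e_t|\le\delta(|e_t|+t^{-1/2})$.
\end{enumerate}
Then, with $\Phi_t=\frac{t-1}2e_t^\top Y_\varepsilon e_t$,
\[
\E\Big[\sum_{t=n}^{\tau-1}(G_t+\delta\xi_t^2)+\Phi_\tau-\Phi_n\Big]\le(\kappa(\theta)+C\varepsilon)\log T+C_\varepsilon.
\]
\end{lemma}

\pf{Proof} Let $n\le t<\tau$, and write $e=e_t$ and $s=s_t$. Then
\[
\E_t\Phi_{t+1}-\Phi_t=\tfrac12e^\top Y_\varepsilon e-e^\top Y_\varepsilon(p_t\cdot\psi_t)+\frac1{2t}\,p_t\cdot(\psi_t^\top Y_\varepsilon\psi_t).
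\]
The last term is at most $[\frac12\tr(Y_\varepsilon(\Psi^*\Psi)_s)+C(\delta+\xi_t)]/t$. By (a) and (b),
\[
\ell_t\le\tfrac12e^\top W_se+C\delta(|e|^2+1/t).
\]
The conjugate $\max_p\{(p-p_\theta(s,a))\cdot y-b_\theta(s,a,p)\}$ is smooth in $(a,y)$ near $(a_\theta(s),0)$. It vanishes, with its gradient in $y$, at $y=0$. For $a=a_\theta(s)$ and a score $y$, its quadratic part is $\frac12\langle y,M^{-1}y\rangle_s$. Take $y=-\psi_t^\top Y_\varepsilon e/(1-\sqrt\delta)$ and use (a) to obtain
\[
-e^\top Y_\varepsilon\big[(p_t-p_\theta(s,a_t))\cdot\psi_t\big]-(1-\sqrt\delta)b_t\le\tfrac12e^\top Y_\varepsilon(\Psi^*M^{-1}\Psi)_sY_\varepsilon e+C\sqrt\delta|e|^2.
\]
Adding these estimates and using (b) again,
\begin{equation}\label{eq:one}
G_t+\E_t\Phi_{t+1}-\Phi_t\le f_t(s_t)-\sqrt\delta\,b_t+C\sqrt\delta(|e_t|^2+1/t)+C\xi_t/t,
\end{equation}
where
\[
f_t(s)=\tfrac12e_t^\top\big[Y_\varepsilon+W_s-2Y_\varepsilon\Xi_s+Y_\varepsilon(\Psi^*M^{-1}\Psi)_sY_\varepsilon\big]e_t+\frac1{2t}\tr\big(Y_\varepsilon(\Psi^*\Psi)_s\big).
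\]
By Lemma \ref{lem:alg}, the mean of $f_t$ under $m_\theta$ is at most $-\frac\varepsilon4|e_t|^2+(\kappa+C\varepsilon)/t$.

Apply Lemma \ref{lem:avg} with $P_t=P_\theta$. Its error at date $t$ and the last term of (\ref{eq:one}) are together at most
\[
C\big(|e_t|/t+t^{-2}+\delta|e_t|\xi_t+\xi_t/t\big)\le C\delta(|e_t|^2+\xi_t^2)+C_\delta t^{-2}.
\]
By (\ref{eq:quad}) and (b), $\xi_t^2\le C(b_t+|e_t|^2+1/t)$. The expectation in the statement is thus at most
\[
C_\delta+\E\sum_{t=n}^{\tau-1}\Big[\frac{\kappa+C\varepsilon+C\sqrt\delta}t-\Big(\frac\varepsilon4-C\sqrt\delta\Big)|e_t|^2-(\sqrt\delta-C\delta)b_t\Big].
\]
Choose $\delta\le\varepsilon^2$ so small that both expressions in parentheses are positive.\eop

\subsection{Proof of Theorem \ref{thm:main}-(i)}

It suffices to construct, for each small $\varepsilon$, policies whose price is at most $(\kappa(\theta)+C\varepsilon)\log T$ for all $\theta$ and all $T\ge T_\varepsilon$. We can then let $\varepsilon$ tend to zero slowly with $T$.

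Under (\ref{eq:rec}), put $e_t=\theta-\hat\theta_t$, $\psi_t=\Psi_{\hat\theta_t}(s_t,\cdot)$ and $\Xi_s=(\Psi^*D)_s$. Since $p_{\hat\theta_t}(s_t,a_t)\cdot\psi_t=0$,
\[
p_\theta(s_t,a_t)\cdot\psi_t=\big(p_\theta(s_t,a_t)-p_{\hat\theta_t}(s_t,a_t)\big)\cdot\psi_t=\Xi_{s_t}e_t+o(|e_t|),
\]
uniformly in $\theta$. So there is $\delta_1>0$ such that $a_{\theta'}$ and $\Psi_{\theta'}$ are defined within $2\delta_1$ of $\Theta$, and (a) and (b) hold whenever $|e_t|\le2\delta_1$. Let $\rho\in(0,\delta_1]$ be a constant, depending on $\varepsilon$, to be chosen below.

Put $n=\lceil\log^2T\rceil$. The policy has three stages.\footnote{Guarding an efficient rule by a test and a safe fallback is familiar from Bubeck and Slivkins (2012).}
\begin{enumerate}
\item Use the weighting rule for $n^2$ periods. Let $\tilde\theta$ be the average of the means $\vartheta_t$ over these periods.
\item Relabel dates so that the current one is $n$, and run (\ref{eq:rec}) from $\hat\theta_n=\tilde\theta$. An \emph{alarm} occurs at the first date $t$ at which either
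\[
|\hat\theta_t-\tilde\theta|>\rho\qquad\text{or}\qquad\Big|\sum_{i=n}^{t-1}\big(\mathbf 1_{(s_i,s_{i+1})}-\nu_{\tilde\theta}\big)\Big|>\rho t.
\]
\item From an alarm on, use the weighting rule, started afresh.
\end{enumerate}
Let $\tau$ be the first date after Stage 2. Fix $\theta$ and $\sigma$, and put
\[
\mathcal N=\{|\tilde\theta-\theta|\le\delta_1\},\qquad X=\E|\tilde\theta-\theta|^2,\qquad Z=\E\Big[1_{\mathcal N}\Big(\delta\sum_{t=n}^{\tau-1}\xi_t^2+\Phi_\tau\Big)\Big].
\]
We bound the contributions to $\E\sum G_t$ in turn.

\step{Step 1. Stage 1.} By Lemma \ref{lem:slack} and Jensen's inequality, it contributes at most $C\log n-\gamma_1n^2X$.

\step{Step 2. Stage 2 on $\mathcal N$.} Here $|e_t|\le2\delta_1$ for $t<\tau$. By Lemma \ref{lem:ver}, with the stopping time set to $n$ off $\mathcal N$, the contribution is at most $(\kappa+C\varepsilon)\log T+C_\varepsilon+CnX-Z$.

\step{Step 3. Stage 2 off $\mathcal N$.} Let $\hat G(s,s')$ be the value at $p=\mathbf 1_{s'}$ of the tangent to $p\mapsto G_\theta(s,a_{\tilde\theta}(s),p)$ at $P_{\tilde\theta}(s)$. Before an alarm, $|a_t-a_{\tilde\theta}(s_t)|\le C\rho$. So concavity gives $G_t\le\E_t\hat G(s_t,s_{t+1})+C\rho$.

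The $\nu_{\tilde\theta}$-mean of $\hat G$ is $\Gamma(\theta|\tilde\theta)\le-\gamma\delta_1^2$. By the definition of $\tau$,
\[
\sum_{t=n}^{\tau-1}\big[\hat G(s_t,s_{t+1})+C\rho\big]\le-\gamma\delta_1^2(\tau-n)+C\rho\tau+C.
\]
Choose $\rho$ with $C\rho\le\gamma\delta_1^2$. The contribution is then at most $Cn\Pr(\mathcal N^c)\le C_\varepsilon nX$.

\step{Step 4. Stage 3.} By Lemma \ref{lem:slack}, applied conditionally, it contributes at most $C\log T\,\Pr(\text{alarm})$.

Outside an event of probability at most $C_\varepsilon X$, both $|\tilde\theta-\theta|$ and $|\nu_{\tilde\theta}-\nu_\theta|$ are at most $\rho/2$. An alarm of the first kind then forces $|e_\tau|\ge\rho/2$, so that $\Phi_\tau\ge n/C_\varepsilon$. An alarm of the second kind forces the transition counts to differ from $(\tau-n)\nu_\theta$ by at least $\rho\tau/2$. By Lemma \ref{lem:avg}, for large $n$ this leaves two possibilities. Either $\sum_{t=n}^{\tau-1}\xi_t\ge\rho\tau/C$, so that $\sum_{t=n}^{\tau-1}\xi_t^2\ge n/C_\varepsilon$. Or a martingale with bounded increments exceeds $\rho t/4$ in norm at some date $t\ge n$, which by Azuma's inequality has probability at most $C_\varepsilon e^{-n/C_\varepsilon}$. By Markov's inequality,
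\[
\Pr(\text{alarm})\le C_\varepsilon\big(X+(Z+1)/n\big).
\]

Add the four bounds. For $T\ge T_\varepsilon$, the total coefficients of $X$ and of $Z$ are negative, because $n\ge\log^2T$. What remains is at most $(\kappa+C\varepsilon)\log T+C\log n+C_\varepsilon$. By (\ref{eq:rG}), the claim follows.\eop

\subsection{Proof of Theorem \ref{thm:main}-(ii)}

We construct unstructured models that reveal $\theta$ gradually, much as the insider of Kyle (1985) reveals his information. Fix an interior $\theta_0$, at which all of $B,H,W,D,M,K,Y$ are now evaluated. Let $\mathcal B_z$ be the closed ball of radius $z$ around $\theta_0$. Take $\delta>0$ small, with $\mathcal B_{2\delta}\subseteq\Theta$, and fix any policy.

\step{Step 1. The unstructured models.} Define recursively the following functions of the history:
\[
\bar p_t=p_{\hat\theta_t}(s_t,a_t),\qquad k_t=K(s_t,\cdot)-\bar p_t\cdot K(s_t,\cdot),\qquad F_t=\bar p_t\cdot(k_tk_t^\top),
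\]
\[
\Lambda_t=\Id+\sum_{i<t}F_i,\qquad\tilde\theta_t=\Lambda_t^{-1}\Big(\theta_0+\sum_{i<t}\big[k_i(s_{i+1})+F_i\hat\theta_i\big]\Big),
\]
where $\hat\theta_t$ is the projection of $\tilde\theta_t$ on $\mathcal B_{2\delta}$. None of them depends on $\theta$. For $\theta\in\mathcal B_\delta$, put $e_t=\theta-\hat\theta_t$ and let $\sigma_\theta$ be given by
\[
p_t(s')=\bar p_t(s')\big(1+k_t(s')^\top e_t\big).
\]
For small $\delta$ these are probabilities with entries at least $\varepsilon_0/2$. Expectations and the $L^j$ norms $\|\cdot\|_j$ now refer to $(\pi,\sigma_\theta)$.

The process $Z_t=\sum_{i<t}[k_i(s_{i+1})-F_ie_i]$ is a martingale with bounded increments, and
\[
\tilde\theta_t-\theta=\Lambda_t^{-1}(\theta_0-\theta+Z_t).
\]
We have $F_t\succeq(K^*K)_{s_t}/C$, and every state has conditional probability at least $\varepsilon_0/2$. So, for some $\gamma_2>0$, the event $\mathcal A_t=\{\Lambda_t\succeq\gamma_2t\,\Id\}$ fails with probability at most $Ce^{-t/C}$. By Azuma's inequality, $\Pr(\hat\theta_t\ne\tilde\theta_t)\le C_\delta e^{-t/C_\delta}$. Put $x_t=\sqrt t\,e_t$ and $L_t=t\Lambda_t^{-1}1_{\mathcal A_t}$. Then
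\begin{equation}\label{eq:mom}
|L_t|\le C,\qquad\|x_t\|_4+\|Z_t/\sqrt t\|_4\le C,\qquad\|x_t+L_tZ_t/\sqrt t\|_2\le C_\delta t^{-1/2}.
\end{equation}
Also, $|e_{t+1}-e_t|\le C/t$ on $\mathcal A_t$.

\step{Step 2. The penalty.} We have
\[
p_t-p_\theta(s_t,a_t)=P_{\theta_0}(s_t)\,(K-D)(s_t,\cdot)^\top e_t+O\big((\delta+\omega_t)|e_t|\big),
\]
where the product is taken entry by entry. Hence
\begin{equation}\label{eq:pen}
b_t=\tfrac12e_t^\top\big((K-D)^*M(K-D)\big)_{s_t}e_t+O\big((\delta+\omega_t)|e_t|^2\big).
\end{equation}
In particular, $\E\sum b_t\le C\log T$. If $\E\sum\ell_t$ exceeds a large enough multiple of $\log T$, then (\ref{eq:rG}) already gives $r_T(\pi,\theta)\ge\kappa(\theta_0)\log T$. By (\ref{eq:quad}), we may therefore assume in Step 4 that
\begin{equation}\label{eq:om}
\E\sum\omega_t^2\le C\log T.
\end{equation}
With (\ref{eq:mom}) and the Cauchy--Schwarz inequality, this gives $\E\sum\omega_t|e_t|^2\le C\sqrt{\log T}$.

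\step{Step 3. The loss.} Put $\alpha_t=\sqrt t\,(a_t-a_{\hat\theta_t}(s_t))$ and $z_t=B_{s_t}^\top H_{s_t}\alpha_t\,1_{\{|\alpha_t|\le\delta^{-1/4}\}}$. We claim that, for $t\ge\delta^{-3}$,
\begin{equation}\label{eq:loss}
t\ell_t\ge\tfrac12x_t^\top W_{s_t}x_t-z_t^\top x_t-C\sqrt\delta\,(1+|x_t|^4).
\end{equation}
Note that $\sqrt t\,(a_t-a_\theta(s_t))=\alpha_t-B_{s_t}x_t+O(\delta|x_t|)$. If $|\alpha_t|\le\delta^{-1/4}$, then $\omega_t\le C\delta$, and Taylor's formula gives
\[
t\ell_t\ge\tfrac12(\alpha_t-B_{s_t}x_t)^\top H_{s_t}(\alpha_t-B_{s_t}x_t)-C\delta(\delta^{-1/2}+|x_t|^2).
\]
This implies (\ref{eq:loss}). Suppose instead that $|\alpha_t|>\delta^{-1/4}$. If $|x_t|\le\delta^{-1/4}/C_1$ for a large constant $C_1$, then (\ref{eq:quad}) gives $t\ell_t\ge\frac12x_t^\top W_{s_t}x_t$. Otherwise $x_t^\top W_{s_t}x_t\le C\sqrt\delta|x_t|^4$, and $\ell_t\ge0$ suffices.

\step{Step 4. The main term.} By (\ref{eq:Y}), the matrices $W_s-((K-D)^*M(K-D))_s$ have mean $Y$. Apply Lemma \ref{lem:avg}, with $P_t=P_{\theta_0}$, to their quadratic forms $f_t$ at $e_t$. Here $\E|f_{t+1}-f_t|\le Ct^{-3/2}$ and $|p_t-P_{\theta_0}(s_t)|\le C(\delta+\omega_t)$. So (\ref{eq:pen})--(\ref{eq:loss}) give, for $T\ge T_\delta$,
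\[
\E\sum G_t\ge\sum\frac1t\Big(\tfrac12\E[x_t^\top Yx_t]-\E[z_t^\top x_t]\Big)-C\sqrt\delta\log T.
\]
Let $\log^2T\le t\le T$. Since $F_i=(K^*K)_{s_i}+O(\delta+\omega_i)$, Lemma \ref{lem:avg} and (\ref{eq:om}) give $\|\Lambda_t/t-K^*K\|_2\le C\delta$. It follows that $\|L_t-(K^*K)^{-1}\|_2\le C\delta$. The increments of $Z_t$ have conditional covariance $F_i+O(\delta)$, so $\E[Z_tZ_t^\top]/t=K^*K+O(\delta)$. By (\ref{eq:mom}),
\[
\E[x_tx_t^\top]=(K^*K)^{-1}+O(\delta).
\]
By (\ref{eq:Y}), $\frac12\E[x_t^\top Yx_t]=\kappa(\theta_0)+O(\delta)$. At earlier dates this term is nonnegative. Thus, whether or not (\ref{eq:om}) holds,
\begin{equation}\label{eq:low}
r_T(\pi,\theta)\ge(\kappa(\theta_0)-C\sqrt\delta)\log T-\Big|\sum\frac1t\E[z_t^\top x_t]\Big|\qquad\forall\theta\in\mathcal B_\delta,\ T\ge T_\delta.
\end{equation}

\step{Step 5. The last term is small for most $\theta$.} Relative to the transitions $\bar p_i$, the history up to $a_t$ has likelihood $\prod_{i<t}(1+k_i(s_{i+1})^\top(\theta-\hat\theta_i))$. Its score is
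\[
\mathcal S_t=\sum_{i<t}\frac{k_i(s_{i+1})}{1+k_i(s_{i+1})^\top e_i}.
\]
The difference $\mathcal S_t-Z_t$ is a martingale with increments $O(|e_i|)$, so $\|\mathcal S_t-Z_t\|_2\le C\sqrt{\log t}$.

The vector $L_tz_t$ is bounded by $C_\delta$ and, as a function of the history, does not involve $\theta$. Let $\varphi_t(\theta)$ be its expectation under $\sigma_\theta$. Differentiating the likelihood shows that the derivatives of $\varphi_t$ of order $j=0,1,2$ are $O_\delta(t^{j/2})$, and that $\operatorname{div}\varphi_t=\E[z_t^\top L_t\mathcal S_t]$. With $\Omega_t=t^{-1/2}\operatorname{div}\varphi_t$, (\ref{eq:mom}) gives
\[
\sum\frac1t\E[z_t^\top x_t]=-\sum\frac1t\Omega_t(\theta)+O_\delta(1).
\]
Now $|\Omega_t|\le C_\delta$ and $|\nabla\Omega_t|\le C_\delta\sqrt t$. For $t\le t'$, an integration by parts on $\mathcal B_\delta$ that removes the derivative from $\varphi_{t'}$ yields $|\int_{\mathcal B_\delta}\Omega_t\Omega_{t'}\,d\theta|\le C_\delta\sqrt{t/t'}$. Therefore
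\[
\int_{\mathcal B_\delta}\Big(\sum\frac{\Omega_t}t\Big)^2d\theta\le C_\delta\sum_{t\le t'\le T}t^{-1/2}t'^{-3/2}\le C_\delta\log T.
\]
By Chebyshev's inequality and (\ref{eq:low}), $r_T(\pi,\theta)\ge(\kappa(\theta_0)-C\sqrt\delta)\log T$ on $\mathcal B_\delta$, outside a set of measure at most $C_\delta/\log T$. These bounds are uniform in $\pi$.

Finally, $\kappa$ is continuous, and finitely many such balls, as small as we please, cover any compact subset of the interior of $\Theta$. Since the boundary of $\Theta$ is null, the result follows.\eop

\subsection{Proof of Theorem \ref{thm:ent}}

For $c=\lambda R$ we have $b_\theta(s,a,p)=\lambda R(p\|p_\theta(s,a))$, and the explicit form of $p_\theta$ gives
\begin{align}
\varrho_\theta(s,a,s')&:=\lambda\log p_\theta(s'|s,a)+\ell_\theta(s,a)\notag\\
&\phantom{:}=\lambda\log q_\theta(s'|s,a)+v(\theta)-u(s,a,s')+h_\theta(s)-h_\theta(s').\label{eq:rho}
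\end{align}
Fix an interior $\theta$, on which constants may now depend. Put
\[
\mathcal L_t(\theta')=\sum_{i<t}(\varrho_{\theta'}-\varrho_\theta)(s_i,a_i,s_{i+1}).
\]
By (\ref{eq:rho}), $\mathcal L_t(\theta')$ differs from $\sum_{i<t}[y_i(\theta')-y_i(\theta)]$ by a function bounded in $C^3(\Theta)$. When $a=a_\theta(s)$, the $\nu_\theta$-mean of $\varrho_{\theta'}-\varrho_\theta$ is $\Gamma(\theta'|\theta)$.

Take $\varepsilon$ and $\delta$ as in Lemma \ref{lem:ver}, a small $\rho>0$, and $n=\lceil\log^2T\rceil$. Let $\tau$ be the first date $t\in[n,T]$ at which
\[
\|\mathcal L_t/(t-1)-\Gamma(\cdot|\theta)\|_{C^2(\Theta)}>\rho,
\]
with $\tau=T+1$ if there is none.

\step{Step 1. Dates from $\tau$ on can be ignored.} Let $\E^\circ$ and $\Pr^\circ$ refer to $p_t=p_\theta(s_t,a_t)$. The policy is deterministic, so unstructured models induce all laws on paths. The variational formula for relative entropy then says that, for each function $X$ of the path,
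\begin{equation}\label{eq:DV}
\lambda\log\E^\circ e^{X/\lambda}=\sup_\sigma\E_\sigma\Big[X-\sum b_t\Big].
\end{equation}
By Lemma \ref{lem:slack},
\begin{equation}\label{eq:exp}
\E^\circ\exp\Big(\frac1\lambda\sum(\ell_t+\gamma_1\omega_t^2)\Big)\le T^C.
\end{equation}
The norm that defines $\tau$ is at most $C$ times the average of the past $\omega_i$, plus $C$ times the distance of the transition frequencies from $\nu_\theta$. Under $\Pr^\circ$ we have $\xi_i\le C\omega_i$. By Lemma \ref{lem:avg}, for large $T$ the event $\tau\le T$ thus requires that $\sum\omega_t^2\ge n/C_\rho$, or that a martingale with bounded increments exceed $t/C_\rho$ in norm at some $t\ge n$. By (\ref{eq:exp}) and Azuma's inequality, $\Pr^\circ(\tau\le T)\le C_\rho T^Ce^{-n/C_\rho}$.

Since $\ell_t\le C\omega_t^2$, (\ref{eq:exp}) and H\"older's inequality give $\E^\circ[e^{\sum\ell_t/\lambda}1_{\{\tau\le T\}}]\to0$. Using (\ref{eq:rG}), and (\ref{eq:DV}) twice, for large $T$ we get
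\begin{equation}\label{eq:stop}
r_T(\pi^\eta,\theta)\le\lambda\log\E^\circ\exp\Big(\frac1\lambda\sum_{t<\tau}\ell_t\Big)+C\le\sup_\sigma\E_\sigma\sum_{t<\tau}G_t+C.
\end{equation}

\step{Step 2. Lemma \ref{lem:ver} applies between $n$ and $\tau$.} Put
\[
e_t=-\frac{J^{-1}\nabla\mathcal L_t(\theta)}{t-1},\qquad\psi_t=e_t+J^{-1}\nabla_\theta\varrho_\theta(s_t,a_t,\cdot).
\]
Then $e_{t+1}=e_t-\psi_t(s_{t+1})/t$. Let $n\le t<\tau$, so that $|e_t|\le C\rho$.

By (\ref{eq:Gam}) and (\ref{eq:Gneg}), for small $\rho$ the function $\mathcal L_t/(t-1)$ is strongly concave on a fixed ball around $\theta$. It vanishes at $\theta$, is below $-1/C$ outside that ball, and has bounded third derivatives. Its maximizer is therefore $\theta-e_t+O(\rho|e_t|)$. By Laplace's method, uniformly over such functions, $\Var(\mu_t)=O(1/t)$ and $\vartheta_t$ is within $O(1/t)$ of the maximizer. By (\ref{eq:mean}),
\[
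a_t=a_\theta(s_t)-B_{s_t}e_t+O(\rho|e_t|+1/t).
\]
Moreover, $\nabla_\theta\ell_\theta(s,a)=-B_s^\top H_s(a-a_\theta(s))+O(|a-a_\theta(s)|^2)$, and scores have mean zero. So
\[
p_\theta(s_t,a_t)\cdot\psi_t=(\Id+J^{-1}W_{s_t})e_t+O(\rho|e_t|+1/t).
\]
The matrices $\Xi_s=\Id+J^{-1}W_s$ have mean $\lambda J^{-1}F=\Psi^*D$. Finally, $\psi_t=\Psi(s_t,\cdot)+O(\rho+1/t)$. Thus (a) and (b) hold for small $\rho$ and large $T$.

\step{Step 3. The first $n$ dates pay for $\Phi_n$.} On $\{\tau>n\}$, Taylor's formula and $Y+2\varepsilon\,\Id\preceq J$ give, for small $\rho$,
\[
\mathcal L_n(\theta-e_n)=\tfrac{n-1}2\,e_n^\top(J+O(\rho))e_n\ge\Phi_n.
\]
Lemma \ref{lem:path} holds along every path for all parameters at once. Applying it at $\theta-e_n$ on $\{\tau>n\}$, and at $\theta$ otherwise,
\[
\sum_{t<n}y_t(\theta)+\Phi_n1_{\{\tau>n\}}\le C\log n.
\]
By (\ref{eq:tel}) and (\ref{eq:tan}), $\E\sum_{t<n}G_t\le\E\sum_{t<n}y_t(\theta)+C$. Adding the bound of Lemma \ref{lem:ver}, for every $\sigma$,
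\[
\E\sum_{t<\tau}G_t\le(\kappa+C\varepsilon)\log T+C\log n+C_\varepsilon.
\]
Since $\varepsilon$ is arbitrary, (\ref{eq:stop}) completes the proof.\eop

\section{Additional material}

\pf{Proof of Proposition \ref{pro:suff}} (i) Here $h_\mu=0$ and the current state can be dropped. By the minimax theorem,
\[
v(\mu)=\min_p\int\Big[\max_ap\cdot u(a,\cdot)+c(p,q_\theta)\Big]d\mu(\theta).
\]
Taking $a=a_\theta$ and using (\ref{eq:quad}), the integrand is at least $v(\theta)+|p-P_\theta|^2/C$. So $-g(\mu)$ is at least $1/C$ times the variance of $P_\theta$ under $\mu$. Both claims follow, because a variance is half the mean squared distance between two independent draws.

(ii) The function $-\lambda\log(q\cdot e^{-f/\lambda})$ extends smoothly in $1/\lambda$ to $1/\lambda=0$. By the implicit function argument that follows Lemma \ref{lem:pool}, A.1 holds for large $\lambda$, with constants in the bounds on $\ell_\theta$ that do not depend on $\lambda$. Also, $p_\theta(s,a)\to q_\theta(s,a)$ in $C^1$ as $\lambda\to\infty$. The identification inequality therefore holds for $p_\theta$, with $\gamma_0/2$.

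Let $\mu$ have mean $\vartheta$. With $\varrho$ as in (\ref{eq:rho}), consider the matrix
\[
X(s,s')=\exp\Big(\frac1\lambda\int\varrho_\theta(s,a_\vartheta(s),s')\,d\mu\Big).
\]
Write its Perron root as $e^{\bar g/\lambda}$ and a positive right eigenvector as $e^{w/\lambda}$. Then $\max_p\{G_\mu(s,a_\vartheta(s),p)+p\cdot w\}=\bar g+w(s)$. By (\ref{eq:comp}), $g(\mu)\le\bar g$.

Since $\exp\int\log p_\theta\,d\mu\le(\int\sqrt{p_\theta}\,d\mu)^2$, row $s$ of $X$ has sum at most
\[
e^{C\Var(\mu)/\lambda}\Big(1-\sum_{s'}\Var_\mu\sqrt{p_\theta(s'|s,a_\vartheta(s))}\Big).
\]
The Perron root is the average of the row sums under the normalized left eigenvector. Its weights are at least $1/C$, because the entries of $X$ are bounded above and away from zero. By identification, $\bar g\le(C-\lambda/C)\Var(\mu)$, with $C$ independent of $\lambda$.\eop

\pf{Proof of Proposition \ref{pro:bayes}} (i) By (\ref{eq:rho}),
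\[
\Gamma(\theta'|\theta)=\lambda[\mathcal K(\theta')-\mathcal K(\theta)]+v(\theta')-v(\theta).
\]
The first claim now follows from (\ref{eq:Gneg}). It implies $\lambda\nabla\mathcal K(\theta)=-\nabla v(\theta)$. If this gradient is not zero, then $\theta^\dagger\ne\theta$, and so $v(\theta^\dagger)-v(\theta)\le\Gamma(\theta^\dagger|\theta)<0$.

(ii) Suppose that $r_T(\pi,\theta)=o(T)$ along a subsequence, and let $p_t=p_\theta(s_t,a_t)$. By (\ref{eq:rG}) and (\ref{eq:quad}), $\E\sum\omega_t^2=o(T)$. By Lemma \ref{lem:avg}, the average log-likelihood at date $t$ converges in probability to $\mathcal K$, uniformly on $\Theta$ and in $t\in[T/2,T]$. So $\mu_t^B$ concentrates at $\theta^\dagger$, and by (\ref{eq:mean}) the plan $a_{\mu_t^B}$ converges in probability to $a_{\theta^\dagger}$. Every state has probability at least $\varepsilon_0$ at each of these dates. Hence $\E\omega_t^2$ stays bounded away from zero on $[T/2,T]$, a contradiction.\eop

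\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem{Adu} K. Adusumilli (2026), You've got to be efficient: ambiguity, misspecification and variational preferences, working paper.

\bibitem{ALS} I. Andrews, R. Li and Y. Shang (2026), Misspecification-averse estimation, arXiv:2604.23176.

\bibitem{AK} T. B. Armstrong and M. Koles\'ar (2021), Sensitivity analysis using approximate moment condition models, \emph{Quantitative Economics}, 12.

\bibitem{AM} R. J. Aumann and M. Maschler (1995), \emph{Repeated Games with Incomplete Information}, MIT Press.

\bibitem{BMP} A. Benveniste, M. M\'etivier and P. Priouret (1990), \emph{Adaptive Algorithms and Stochastic Approximations}, Springer.

\bibitem{Berk} R. H. Berk (1966), Limiting behavior of posterior distributions when the model is incorrect, \emph{Annals of Mathematical Statistics}, 37.

\bibitem{Bla} D. Blackwell (1956), An analog of the minimax theorem for vector payoffs, \emph{Pacific Journal of Mathematics}, 6.

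\bibitem{BW} S. Bonhomme and M. Weidner (2022), Minimizing sensitivity to model misspecification, \emph{Quantitative Economics}, 13.

\bibitem{BS} S. Bubeck and A. Slivkins (2012), The best of both worlds: stochastic and adversarial bandits, \emph{Conference on Learning Theory}.

\bibitem{CHMM} S. Cerreia-Vioglio, L. P. Hansen, F. Maccheroni and M. Marinacci (2026), Making decisions under model misspecification, \emph{Review of Economic Studies}; arXiv:2008.01071.

\bibitem{CB} B. S. Clarke and A. R. Barron (1990), Information-theoretic asymptotics of Bayes methods, \emph{IEEE Transactions on Information Theory}, 36.

\bibitem{ES} L. G. Epstein and M. Schneider (2007), Learning under ambiguity, \emph{Review of Economic Studies}, 74.

\bibitem{EP} I. Esponda and D. Pouzo (2016), Berk--Nash equilibrium: a framework for modeling agents with misspecified models, \emph{Econometrica}, 84.

\bibitem{Fei} Y. Fei, Z. Yang, Y. Chen, Z. Wang and Q. Xie (2020), Risk-sensitive reinforcement learning: near-optimal risk-sample tradeoff in regret, arXiv:2006.13827.

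\bibitem{FS} Y. Freund and R. E. Schapire (1997), A decision-theoretic generalization of on-line learning and an application to boosting, \emph{Journal of Computer and System Sciences}, 55.

\bibitem{Gru} P. Gr\"unwald (2012), The safe Bayesian: learning the learning rate via the mixability gap, \emph{Algorithmic Learning Theory}.

\bibitem{HS05} L. P. Hansen and T. J. Sargent (2005), Robust estimation and control under commitment, \emph{Journal of Economic Theory}, 124.

\bibitem{HS07} L. P. Hansen and T. J. Sargent (2007), Recursive robust estimation and control without commitment, \emph{Journal of Economic Theory}, 136.

\bibitem{HS22} L. P. Hansen and T. J. Sargent (2022), Structured ambiguity and model misspecification, \emph{Journal of Economic Theory}, 199.

\bibitem{KB} P. R. Kumar and A. Becker (1982), A new family of optimal adaptive controllers for Markov chains, \emph{IEEE Transactions on Automatic Control}, 27.

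\bibitem{Kyle} A. S. Kyle (1985), Continuous auctions and insider trading, \emph{Econometrica}, 53.

\bibitem{LR} T. L. Lai and H. Robbins (1979), Adaptive design and stochastic approximation, \emph{Annals of Statistics}, 7.

\bibitem{Lan} G. Lanzani (2025), Dynamic concern for misspecification, \emph{Econometrica}, 93.

\bibitem{MMR} F. Maccheroni, M. Marinacci and A. Rustichini (2006), Dynamic variational preferences, \emph{Journal of Economic Theory}, 128.

\bibitem{MF} N. Merhav and M. Feder (1995), A strong version of the redundancy-capacity theorem of universal coding, \emph{IEEE Transactions on Information Theory}, 41.

\bibitem{Ris} J. Rissanen (1984), Universal coding, information, prediction, and estimation, \emph{IEEE Transactions on Information Theory}, 30.

\bibitem{SS} N. Shimkin and A. Shwartz (1993), Guaranteed performance regions in Markovian systems with competing decision makers, \emph{IEEE Transactions on Automatic Control}, 38.

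\bibitem{Whi} P. Whittle (1990), \emph{Risk-Sensitive Optimal Control}, Wiley.

\bibitem{Zha} T. Zhang (2022), Feel-good Thompson sampling for contextual bandits and reinforcement learning, \emph{SIAM Journal on Mathematics of Data Science}, 4.

\end{thebibliography}

\end{document}
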